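# Locally matroidal tropical varieties via the Cayley–Hamilton theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cartwright proved that at a locally matroidal point of a tropical variety the initial degeneration is a reduced linear space, so the Gröbner and topological stratifications agree nearby. His proof combines a theorem of Katz and Payne with an extension of Hironaka's lemma to non-Noetherian valuation rings. We give a short proof that uses neither. A Hilbert function argument shows that the initial degeneration has degree one, and the Cayley–Hamilton theorem shows that an initial degeneration of degree one is linear.

## 1. Introduction

Let $K$ be a field with a possibly trivial valuation $\operatorname{val}\colon K^\times\to\mathbb R$, valuation ring $(R,\mathfrak m)$ and residue field $k$. Fix a splitting $\sigma$ of the valuation. For $f=\sum c_ax^a$ and $w\in\mathbb R^N$, put
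$$\operatorname{in}_w f=\sum \overline{c_a\,\sigma(-\operatorname{val}c_a)}\;x^a ,$$
summing over those $a$ that minimize $\operatorname{val}c_a+w\cdot a$. For a closed subscheme $V\subset\mathbb G_m^N$, the initial forms of the elements of its ideal define a subscheme $\operatorname{in}_wV$ of the torus over $k$.

The tropical variety is the polyhedral set $X=\operatorname{Trop}V=\{w:\operatorname{in}_wV\ne\emptyset\}$. Near a point $p\in X$ it coincides with $p+X_p$ for a unique cone $X_p$, the *local cone*. A maximal cell of $X$ has *multiplicity one* if, at its general points $p$, the scheme $\operatorname{in}_pV$ is irreducible and generically reduced over $\bar k$.

The *Bergman fan* of a loopless matroid $M$ on $\{0,\dots,N\}$ is
$$B(M)=\{u\in\mathbb R^{N+1}:\ \min_{i\in C}u_i\text{ is attained at least twice for every circuit }C\}.$$
A point $w\in X$ is *locally matroidal* if all multiplicities near $w$ are one and, after a change of coordinates in $\mathrm{GL}_N(\mathbb Z)$,
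$$X_w=\{u:(0,u)\in B(M)\}$$
for some $M$. The definition in [C] is, up to sign, the case in which $0$ lies in no circuit.

The *Gröbner strata* of $X$ are the connected components of the level sets of $p\mapsto\operatorname{in}_pV$. If an open subset of $X$ is, in linear coordinates, a product $Y\times D$ with $D\subset\mathbb R^m$ open and connected, call each $\{y\}\times D$ a *slice*. The *topological stratification* is the finest one in which every slice lies in a single stratum.

**Theorem** (Cartwright [C, Theorem 8]). *Let $V\subset\mathbb G_m^N$ be a variety or, more generally, a closed subscheme of pure dimension without embedded components. Let $w\in\operatorname{Trop}V$ be locally matroidal, with matroid $M$ and coordinates as above.*

*(a) The scheme $\operatorname{in}_wV$ is a linear subspace of the torus. It is cut out by linear forms in $x_0=1,x_1,\dots,x_N$, each supported on a circuit of $M$.*

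*(b) The Gröbner and topological stratifications agree in a neighborhood of $w$.*

The hypothesis on $V$ is left implicit in [C], where the proof treats $V$ as integral. Some such hypothesis is necessary. Over trivially valued $\mathbb C$, add an isolated or embedded point to the plane $x+y+z=0$. The weighted tropical variety does not change, but $\operatorname{in}_0V=V$ is no longer linear.

### Previous work

Katz and Stapledon [KS] treated locally matroidal tropical varieties over discretely valued fields with residue field $\mathbb C$. The only proof I know in general is Cartwright's. It has two substantial parts.

1. *The reduced subscheme of $\operatorname{in}_wV$ is linear.* This is quoted from Katz and Payne [KP, Proposition 4.2]. They use a toric compactification, the Sturmfels–Tevelev multiplicity formula [ST], and an analysis of polar divisors. The combinatorial counterpart, that tropical linear spaces are the tropical varieties of degree one, is treated by Fink [F].

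2. *The scheme $\operatorname{in}_wV$ has no embedded components.* For this Cartwright extends Hironaka's lemma [H] to valuation rings [C, Theorem 11]. He uses finiteness of normalization over excellent discrete valuation rings, finite presentation of the flat model, Noetherian approximation, and domination by a discrete valuation ring.

Schock's later work on quasilinear fans [S] also passes from generic reducedness to reducedness through normality.

### What is new

The theorem is Cartwright's; the contribution here is the proof, which uses none of the tools just listed. Proposition 1 obtains reducedness and linearity together from a characteristic polynomial, working directly over $R$. Its input is only a degree, which Proposition 2 computes from the definition of multiplicity. The general form of Hironaka's lemma is neither used nor reproved.

Two ideas are borrowed. The identity in Proposition 1 is a form of the classical principle that the Chow equations of a limit cycle hold on the flat limit; compare [K, §8]. A matroid basis adapted to a flag of flats is also used in [KP].

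## 2. Standard facts and reductions

We quote three basic results.

**Dimension** (Bieri–Groves; see [MS, Theorem 3.3.5]). The tropicalization of an irreducible $d$-dimensional variety is the support of a finite polyhedral complex of pure dimension $d$.

**Bergman fans** ([AK]; see [MS, §4.2]). Let $M$ have rank $r$. A complete flag of flats $\emptyset=F_0\subsetneq\dots\subsetneq F_r$ defines an $r$-dimensional *flag cone*. It consists of the vectors that take a constant value $c_j$ on each $F_j\setminus F_{j-1}$, with $c_1>\dots>c_r$. The fan $B(M)$ is the union of the closures of the flag cones. Its local cone at $u$ is the Bergman fan of the matroid of bases of maximal $u$-weight. In particular, being locally matroidal is an open condition on $X$.

**Curve selection.** Let $\phi\colon Y\to\mathbb A^m$ be a morphism of affine varieties over an algebraically closed field $k$. Every $k$-point of $\overline{\phi(Y)}$ is the limit at $s=0$ of $\phi(y)$ for some $y\in Y(k((s)))$.

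We also need three textbook properties of a homogeneous polynomial ideal $I$ (compare [MS, §2.4]). Their short proofs are included.

- **(G1)** $I$ and $\operatorname{in}_wI$ have the same Hilbert function.
- **(G2)** Forming $\operatorname{in}_wI$ commutes with extending the valued field and its splitting.
- **(G3)** For each $u$, we have $\operatorname{in}_{w+\varepsilon u}I=\operatorname{in}_u(\operatorname{in}_wI)$ for all small $\varepsilon>0$. Here $k$ is trivially valued.

*Proof.* Choose $0\neq f_1\in I_d$ and a monomial occurring in $\operatorname{in}_wf_1$. Repeat in the subspace of $I_d$ where that monomial has coefficient zero. This gives a basis $f_1,f_2,\dots$ of $I_d$ with linearly independent initial forms. These cannot cancel, so the initial form of any linear combination of the $f_j$, over $K$ or an extension, is a linear combination of the $\operatorname{in}_wf_j$. This proves (G1) and (G2).

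By (G2) we may take $K$ algebraically closed with value group $\mathbb R$. (The splitting extends because the unit group of the new valuation ring is divisible.) The substitution $x_i\mapsto\sigma(w_i)x_i$ then moves $w$ to $0$, and $\operatorname{in}_0I$ is the reduction of $I\cap R[x]$. So every nonzero element of $\operatorname{in}_wI$ is an initial form. Hence $\operatorname{in}_u(\operatorname{in}_wI)$ has finitely many generators of the form $\operatorname{in}_u(\operatorname{in}_wf)$ with $f\in I$. Each equals $\operatorname{in}_{w+\varepsilon u}f$ for small $\varepsilon$. This gives one inclusion in (G3), and (G1) gives equality. ∎

**Reductions.** Field extension preserves pure dimension and the absence of embedded components. By (G2), it affects neither the other hypotheses of the theorem nor its conclusions. So from now on *$K$ is algebraically closed with value group $\mathbb R$*. Then $k$ is algebraically closed too.

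We also replace $V$ by the cone $\{(s,sx):s\in\mathbb G_m,\ x\in V\}\subset\mathbb G_m^{N+1}$, and $w$ by $(0,w)$. This replaces each initial degeneration by its cone, and multiplies $X$ and its strata by the line $\mathbb R(1,\dots,1)$. Thus *$V$ is a cone and $X_w=B(M)$*.

Write $x=(x_0,\dots,x_N)$. For a cone $W$ in the torus over $k$, let $I(W)$ be the kernel of $k[x]\to k[W]$, and use the same notation over $K$. This ideal is homogeneous, and we define $\deg W$ to be the degree of $k[x]/I(W)$. Recall that the degree of a graded quotient of $k[x]$ is determined by its Hilbert function. It equals the rank over a linear Noether normalization. It also equals the sum of the degrees of the top-dimensional components, counted with multiplicity.

## 3. Degree one implies linear

A scheme of degree one can have embedded components. The next proposition shows that our initial degenerations cannot.

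**Proposition 1.** *Let $V$ be a cone of pure dimension $r$ without embedded components. If $W=\operatorname{in}_wV$ has dimension $r$ and degree one, then $I(W)$ is generated by linear forms.*

*Proof.* Rescale so that $w=0$. Let $A$ be the image of $R[x]$ in $A_K=K[x]/I(V)$, and put $g=x_0\cdots x_N$. Then
$$\bar A:=A/\mathfrak mA=k[x]/\operatorname{in}_0I(V),\qquad k[W]=\bar A[1/g].$$

*Step 1: Noether normalization.* By (G1), $\dim\bar A=r$. Choose linear forms $t=(t_1,\dots,t_r)$ over $R$ such that $\bar A$ is finite over $k[t]$. Nakayama's lemma, applied in each degree, shows that lifts of homogeneous module generators of $\bar A$ generate $A$ over $R[t]$. Thus $A$ is finite over $R[t]$.

Every associated prime of $A_K$ has dimension $r$, so it meets $K[t]$ in zero. Hence $A$ is torsion-free over $R[t]$.

*Step 2: Cayley–Hamilton.* Let $O=R[t]_{\mathfrak mR[t]}$. This is the valuation ring of the Gauss valuation on $K(t)$, which assigns to a polynomial the least valuation of its coefficients. Its residue field is $k(t)$. The module $A\otimes_{R[t]}O$ contains $A$. It is finitely generated and torsion-free over a valuation ring, so it is free, say of rank $e$.

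For $f\in A$, let $\chi_f\in O[T]$ be the characteristic polynomial of multiplication by $f$ on this module. Its roots are integral over $K[t]$, because $f$ is. Since $K[t]$ is integrally closed, the coefficients of $\chi_f$ lie in $K[t]\cap O=R[t]$.

The Cayley–Hamilton identity $\chi_f(f)=0$ therefore holds in $A$. Reducing modulo $\mathfrak m$ gives
$$\bar\chi_f(f)=0\quad\text{in }\bar A, \tag{1}$$
where $\bar\chi_f\in k[t][T]$ is the characteristic polynomial of $f$ on $E=\bar A\otimes_{k[t]}k(t)$. The point is that $\bar\chi_f$ is computed generically, while (1) holds in all of $\bar A$.

*Step 3: degree one.* Split the finite-dimensional $k(t)$-algebra $E$ as $E_0\times E_1$, with $g$ nilpotent on $E_0$ and invertible on $E_1$. Since $k[x]/I(W)$ is $\bar A$ modulo its $g$-power torsion,
$$E_1=(k[x]/I(W))\otimes_{k[t]}k(t),\qquad \dim_{k(t)}E_1=\deg W=1 .$$

Let $f$ be one of the monomials $g,gx_0,\dots,gx_N$. It is nilpotent on $E_0$, so
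$$\bar\chi_f=T^{e-1}(T-a_f)\quad\text{with } a_f\in k[t].$$
It is also a unit in $k[W]$, so (1) gives $f=a_f$ in $k[W]$.

These monomials and $1/g$ generate $k[W]$. Hence the map $k[t][1/a_g]\to k[W]$ is surjective. It is injective because its source is a domain and both rings have dimension $r$.

So $k[x]/I(W)$ is a subring of $k(t)$ that is finite over $k[t]$, and therefore equals $k[t]$. By the grading, each $x_i$ is congruent modulo $I(W)$ to a linear form in $t$, and these relations generate $I(W)$. ∎

## 4. A Bergman fan forces degree one

**Proposition 2.** *Let $W$ be a cone in the torus over $k$ with $\operatorname{Trop}W=B(M)$, where $M$ has rank $r$. Suppose that $\operatorname{in}_uW$ is irreducible and generically reduced for some $u$ in a flag cone. Then $W$ has dimension $r$ and degree one.*

*Proof.* We have $\dim W=\dim B(M)=r$. For a circuit $C$, let the cone $Z_C\subset\mathbb A^C$ be the closure of the coordinate projection of $W$. We claim that
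$$Z_C\text{ contains no coordinate vector }e_i,\quad i\in C. \tag{2}$$
Otherwise, some $k((s))$-point of $W$ has projection tending to $e_i$. Its vector of orders $v$ lies in $\operatorname{Trop}W$, since its leading coefficients form a point of $\operatorname{in}_vW$. But the minimum of $v$ on $C$ is attained only at $i$, contradicting $v\in B(M)$.

Let $F_\bullet$ be the flag of $u$, and choose $b_j\in F_j\setminus F_{j-1}$ for $j=1,\dots,r$. Let $i$ be any other element of $F_j\setminus F_{j-1}$. Since $\{b_1,\dots,b_j\}$ is a basis of $F_j$, there is a circuit
$$C_i\subset\{b_1,\dots,b_j,i\}$$
containing $i$. It contains $b_j$ because $i\notin F_{j-1}$. So the minimum of $u$ on $C_i$ is attained exactly at $i$ and $b_j$.

By (2), some form $h$ in the variables of $C_i$ vanishes on $Z_{C_i}$ but at neither $e_i$ nor $e_{b_j}$. Replacing $h$ by a power, we may assume $h\in I(W)$. Pure powers of both $x_i$ and $x_{b_j}$ occur in $h$, so up to a scalar
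$$\operatorname{in}_uh=\prod_\nu\,(x_i-\lambda_\nu x_{b_j}),\qquad\text{with all }\lambda_\nu\ne0 .$$

Doing this for every $i$ shows that the zero set of $\operatorname{in}_uI(W)$ lies in a finite union of linear spaces of the form
$$\{x:\ x_i=\mu_ix_{b_j}\text{ for all } j \text{ and all } i\in F_j\setminus F_{j-1},\ i\neq b_j\},\qquad \mu_i\in k^\times .$$
Each has dimension $r$ and meets the torus. So every $r$-dimensional component of $\operatorname{in}_uI(W)$ is linear and is the closure of a component of $\operatorname{in}_uW$.

By (G1) there is at least one such component. By hypothesis there is only one, and it has multiplicity one. Thus $\operatorname{in}_uI(W)$ has degree one, and by (G1) so does $I(W)$. ∎

## 5. Proof of the theorem

By (G3),
$$\operatorname{Trop}(\operatorname{in}_pV)=X_p\qquad\text{for all }p\in X. \tag{3}$$

**Part (a).** Let $W=\operatorname{in}_wV$ and $r=\dim V$. Then $\operatorname{Trop}W=B(M)$, and $M$ has rank $r$ because $X$ has pure dimension $r$.

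Take $u$ general in a flag cone. For small $\varepsilon>0$, the point $w+\varepsilon u$ is a general point of a maximal cell of $X$. Hence $\operatorname{in}_uW=\operatorname{in}_{w+\varepsilon u}V$ is irreducible and generically reduced. By Proposition 2, $W$ has dimension $r$ and degree one. By Proposition 1, $W$ is linear.

To see the supports of its equations, use the circuits $C_i$ of Section 4. Each $Z_{C_i}$ is now a linear space not containing $e_i$. So $I(W)$ contains a linear form supported on $C_i$ that involves $x_i$. These $N+1-r$ forms are independent, so they generate $I(W)$.

**Part (b).** Choose an open neighborhood $U$ of $w$ in $X$ on which all local cones are Bergman fans and all multiplicities are one. Part (a) applies at every point of $U$.

Fix $p\in U$, write $X_p=B(M')$, and let $\Lambda$ be the largest linear subspace with $X_p+\Lambda=X_p$. Near $p$, the largest slice through $p$ is $p+\Lambda$. It therefore suffices to show that, for all sufficiently small $\delta$,
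$$\operatorname{in}_{p+\delta}V=\operatorname{in}_pV\iff\delta\in\Lambda .$$

Suppose the two schemes are equal. Then $X_p=X_{p+\delta}$ by (3). The latter is the local cone of the cone $X_p$ at $\delta$, so it is invariant under $\mathbb R\delta$. Hence $\delta\in\Lambda$.

Conversely, let $\delta\in\Lambda$, and let $i\neq j$ lie in a circuit $C$ of $M'$. The indicator vector $v$ of the flat spanned by $C\setminus\{i,j\}$ lies in $B(M')$, and its minimum on $C$ is attained exactly at $i$ and $j$. Since $v+\varepsilon\delta\in B(M')$ for small $\varepsilon>0$, we get $\delta_i=\delta_j$. Thus $\delta$ is constant on every circuit.

By (a), $\operatorname{in}_pV$ is cut out by finitely many linear forms $\ell$ supported on circuits. For each, fix $f_\ell$ in the ideal of $V$ with $\operatorname{in}_pf_\ell=\ell$. For all small $\delta\in\Lambda$,
$$\operatorname{in}_{p+\delta}f_\ell=\operatorname{in}_\delta\ell=\ell .$$
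Hence $\operatorname{in}_{p+\delta}V\subset\operatorname{in}_pV$. Since $p+\delta\in U$, both are linear spaces of dimension $r$, so they are equal. ∎
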